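\documentclass[10pt,conference]{IEEEtran}
\usepackage{amssymb,amsmath}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Inf}{\mathrm{Inf}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Locality of the Optimal Decoder for Arbitrary Linear Codes on the Gaussian Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A word of an arbitrary binary linear code is sent over the Gaussian channel, and the receiver computes the posterior mean of one bit or parity. We prove that, outside a set of noise levels of arbitrarily small measure, the product of this estimate with the true value is nearly a function of the noise on a bounded number of bits. The bound depends neither on the code nor on its length. At every noise level, any non-negligible information about the parity becomes nearly complete once a bounded number of bits is revealed and the noise is slightly lowered. It follows that a parity has a sharp threshold exactly when its correlation with every single bit vanishes, as happens for the logical bits of toric codes. It also follows that the conditional entropy of a code is given by its weight hierarchy exactly when its pair correlations vanish. This characterizes the linear codes that achieve capacity on this channel.
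\end{abstract}

\section{Introduction}\label{sec:intro}

We study how much of the channel noise is felt by the optimal (MAP) estimate of a code bit. Kudekar and Macris \cite{KM,KM11} treated low density parity check (LDPC) codes on the binary input Gaussian channel at low noise. They proved that posterior correlations decay exponentially with the graph distance. From this they deduced that the MAP estimate depends only on the noise in a bounded neighborhood, and so obeys density evolution. They asked how far in the noise such decay extends. They also pointed out an obstacle: their argument adds up correlations over the boundary of a neighborhood, and this sum cannot be small between the belief propagation and MAP thresholds. Here we prove a locality theorem that needs no rate of decay and no Tanner graph, and that holds {\it for all linear codes and almost all noise levels}.

Later work computed the conditional entropy of many random ensembles by interpolation \cite{GMU,CO}. This method uses the randomness of the graph and says little about a given code. For a given code, a typical pair of bits is nearly uncorrelated after a small perturbation \cite{Mon}, and the sum of the squared correlations with a given bit is bounded at most noise levels \cite{MNC,Mac}. Neither fact prevents a large number of bits, each with a negligible correlation, from having a joint effect of order one. This is the possibility that we exclude.

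On the erasure channel the question belongs to the theory of monotone Boolean functions. There the answer is Friedgut's junta theorem \cite{Fr98}, and closely related threshold theorems underlie \cite{RMBEC}. Our two conclusions are modeled on that theorem and on Bourgain's theorem in \cite{Fr99}. On a noisy channel the estimate is real valued and not monotone, and only its squared influences are controlled. Such functions need not be juntas, as $\tanh(n^{-1/2}\sum_i z_i)$ shows. For Reed--Muller codes this difficulty was avoided by using their nested structure \cite{RP,AS,PR}. The sharp threshold of Tillich and Z\'emor \cite{TZ} concerns the block error and rests on the convexity of the decoding regions, which is lost for a single bit or a coset.

Our proof has three ingredients. First, the many weak dependencies of a noise stable function can be collected into asymptotically Gaussian variables. This is a limiting form of the regularity lemma of De and Servedio \cite{DS}, which builds on the fourth moment theorem \cite{NP}. Second, the receiver can differentiate its estimate with respect to these variables without knowing the transmitted word. We use this to show that it knows their gradients. Third, given the transmitted word and an independent sample from the posterior, the channel output has a strongly log-concave law. A variable whose gradient is known to the receiver is therefore itself known, and can be averaged out. The Brascamp--Lieb inequality has been applied before to Gibbs measures that are log-concave in the spins \cite{BPS}. We apply it to the noise, and the code is arbitrary.

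Section \ref{sec:app} gives two applications. One is a necessary and sufficient condition for a sharp threshold, which covers optimal decoding of toric codes under Gaussian noise. The other is an exact formula for the conditional entropy, valid precisely when pair correlations vanish.

\section{Locality of the Soft Bit}\label{sec:main}

Let $\code$ be a binary linear code with coordinates $0,1,\dots,n$, written as a subgroup of $\{\pm1\}^{n+1}$. A uniform codeword is chosen, and bits $1,\dots,n$ are sent with Gaussian noise of variance $1/t$. Bit $0$ is the {\it target} and is not sent. Any parity of code bits can be appended to a code as its target. If the target is an ordinary code bit, we obtain its extrinsic estimate.

By symmetry we assume that the all $+1$ word is sent. The half log-likelihood ratios $l_1,\dots,l_n$ are then independent $N(t,t)$ variables, and $\bE_t$ denotes their expectation. Posterior averages are
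\begin{equation*}
\langle F\rangle=\frac1{Z(l)}\sum_{\sigma\in\code}F(\sigma)e^{l\cdot\sigma},\qquad Z(l)=\sum_{\sigma\in\code}e^{l\cdot\sigma},
\end{equation*}
with $l\cdot\sigma=\sum_{i=1}^n l_i\sigma_i$. The soft bit is $m(l)=\langle\sigma_0\rangle$, and we put
\begin{align*}
M(t)&=\bE_t[m],\\
C_t(j)&=\bE_t\bigl[(\langle\sigma_0\sigma_j\rangle-\langle\sigma_0\rangle\langle\sigma_j\rangle)^2\bigr].
\end{align*}
We use the standard identities \cite{MNC,Mac}
\begin{equation}\label{sumrule}
M(t)=\bE_t[m^2],\qquad \frac{dM}{dt}=\sum_{j=1}^nC_t(j).
\end{equation}
Thus $M$ is nondecreasing, and $1-M$ is the minimum mean square error of the target. For $J\subset\{1,\dots,n\}$, let $M^J$ be the same quantity for the subcode of words that equal $+1$ on $J$. It describes a receiver that is told the bits in $J$.

\begin{theorem}[Locality]\label{thm:main}
Fix $0<a<b$ and $\delta,\eta>0$. There is $\tau>0$, depending only on these four numbers, such that the following holds. For every code and all $t,t'\in[a,b]$ with $t'\ge t+\delta$, there is a set $J$ of at most $1/\tau$ bits, each with $C_t(j)\ge\tau$, such that
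\begin{align}
\bE_{t'}\bigl[(m-\bE_{t'}[m\,|\,l_J])^2\bigr]&\le M(t')-M(t)+\eta,\label{junta}\\
M(t)^2\,\bigl(1-M^J(t')\bigr)&\le\eta.\label{boost}
\end{align}
\end{theorem}
\vskip 0.2cm

Inequality \eqref{boost} says that partial knowledge of the target at $t$ becomes nearly complete knowledge at $t'$ when the bits in $J$ are revealed. Inequality \eqref{junta} says that the soft bit depends only on $l_J$, unless $M$ rises appreciably between $t$ and $t'$. A monotone bounded function can do so in only a few places.

\begin{corollary}\label{cor:ae}
For $0<a<b$ and $\eta>0$ there is $K$ with the following property. For every code, and all $t\in[a,b]$ outside a set of Lebesgue measure at most $\eta$, the soft bit is within mean square distance $\eta$ of a function of $K$ of the variables $l_j$.
\end{corollary}
\vskip 0.2cm
\noindent{\it Proof}. Take $\delta=\min(a/2,\eta^2/2)$. Since $\int_a^b(M(t)-M(t-\delta))\,dt\le\delta$, the integrand exceeds $\eta/2$ on a set of measure at most $\eta$. At the other points apply \eqref{junta} to $t-\delta$ and $t$, with the interval $[a/2,b]$ and tolerance $\eta/2$. \hfill$\square$
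\vskip 0.2cm

\noindent{\it Remark}: These are statements about the noise, measured relative to the transmitted word. The receiver may need all the outputs to compute $m$. For an LDPC family in which $C_t(j)$ tends to zero uniformly with the graph distance, at any rate at all, $J$ lies in a ball of bounded radius.

\section{Replica Formulas}\label{sec:replica}

In this section the signal to noise ratio is called $s$. We write $l_i=s+\sqrt s\,z_i$, so that $z$ is a standard Gaussian vector. Functions of $l$ are also viewed as functions of $z$. The symbols $\partial_i$ and $\nabla$ denote derivatives in $z$, and $\|\cdot\|$ is the $L^2$ norm.

A codeword $c$ acts on $\mathbb{R}^n$ by $(cl)_i=c_il_i$. We call $f$ {\it covariant} if $f(cl)=c_0f(l)$ for all $l$ and all $c\in\code$. The soft bit is covariant, and $Z(cl)=Z(l)$.

Draw $l$, then draw $c$ from the posterior, and put $l'=cl$. The corresponding standardized vector $z'$ satisfies
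\begin{equation}\label{gauge}
z_i'+\sqrt s=c_i(z_i+\sqrt s).
\end{equation}
The pair $(l,c)$ has density proportional to
\begin{equation}\label{joint}
\exp\Bigl(-\frac{|l|^2}{2s}+l\cdot\mathbf 1+l\cdot c-\ln Z(l)\Bigr).
\end{equation}
This expression is unchanged by $l\mapsto cl$. Hence $(z,c)$ and $(z',c)$ have the same law.

\begin{lemma}[Two Replicas]\label{lem:two}
For every polynomial $F$,
\begin{equation*}
\bE\bigl[(F(z)-F(z'))^2\bigr]\le\bE\bigl[|\nabla F(z)-c\,\nabla F(z')|^2\bigr].
\end{equation*}
\end{lemma}
\vskip 0.2cm
\noindent{\it Proof}. The function $\ln Z$ is convex. By \eqref{joint}, the density of $z$ given $c$ is therefore $e^{-U}$ with $\nabla^2U\ge I$. Under such a density the variance of a function is at most the mean square of its gradient \cite{BL}. Given $c$, the function $z\mapsto F(z)-F(z')$ has mean zero, because $z$ and $z'$ have the same conditional law. Its gradient is $\nabla F(z)-c\,\nabla F(z')$. \hfill$\square$
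\vskip 0.2cm

We measure the failure of covariance by
\begin{equation*}
d(f)=\|f(z')-c_0f(z)\|.
\end{equation*}
Since $\bE f(z')=\bE f$ and $\bE[c_0f(z)]=\bE[mf]$, we have $|\bE f-\bE[mf]|\le d(f)$. Expanding squares gives
\begin{equation}\label{pyth}
\|f-m\|^2\le\|1-f\|^2-(1-M(s))+2d(f),
\end{equation}
with equality if $f$ is covariant.

We also need a smooth estimator. Let $t,t'$ be as in Theorem \ref{thm:main}, take $s=t'$, and put $r=(t/t')^{1/2}$. Define
\begin{equation}\label{udef}
u(l)=\bE_W\bigl[m\bigl(r^2l+\sqrt{t(1-r^2)}\,W\bigr)\bigr],
\end{equation}
where $W$ is an independent standard Gaussian vector. This function is covariant, since $cW$ has the same law as $W$. The argument of $m$ in \eqref{udef} equals $t\mathbf 1+\sqrt t\,(rz+\sqrt{1-r^2}\,W)$. So by \eqref{sumrule} and Jensen's inequality,
\begin{equation}\label{uloss}
\bE u=M(t),\qquad\|1-u\|^2\le1-M(t).
\end{equation}
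Write $F^{(k)}$ for the component of $F$ in the $k$th Wiener chaos, and put $\Inf_j(F)=\|\partial_jF\|^2$. With $g(z)=m(t\mathbf 1+\sqrt t\,z)$, Mehler's formula gives $u^{(k)}=r^kg^{(k)}$. Since $|g|\le1$ and $r^2\le1-\delta/b$, we get
\begin{equation}\label{udecay}
\|u^{(k)}\|\le(1-\delta/b)^{k/2},
\end{equation}
and
\begin{equation}\label{uinf}
\sum_j\Inf_j(u)\le\sup_kkr^{2k}\le\frac b\delta,\qquad\Inf_j(u)\le t\,C_t(j).
\end{equation}

\section{Proof of Main Theorem}\label{sec:proof}

The theorem reduces to the following statement, in which optimality of the estimator plays no role.

\begin{proposition}\label{prop}
Fix $a,\gamma>0$ and $\rho<1$. There is $\tau_0>0$ such that the following holds for every code and every $s\ge a$. If $u$ is covariant and $\|u^{(k)}\|\le\rho^k$ for all $k$, then some set $J_0\subset\{j:\Inf_j(u)\ge\tau_0\}$ satisfies
\begin{equation*}
d\bigl(\bE[u\,|\,z_{J_0}]\bigr)\le\gamma.
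\end{equation*}
\end{proposition}
\vskip 0.2cm

To deduce Theorem \ref{thm:main}, take $u$ from \eqref{udef}, $\rho=(1-\delta/b)^{1/2}$ and $\gamma=\min(\eta/2,\sqrt\eta)$. Let $J=\{j:\Inf_j(u)\ge\tau_0\}$. By \eqref{uinf}, $|J|\le b/(\delta\tau_0)$, and $C_t(j)\ge\tau_0/b$ on $J$.

The function $\bar u=\bE[u\,|\,z_{J_0}]$ depends only on $l_J$. By \eqref{uloss} it satisfies $\|1-\bar u\|^2\le1-M(t)$. Now \eqref{pyth} gives $\|\bar u-m\|^2\le M(t')-M(t)+2\gamma$, which implies \eqref{junta}.

Next consider $\bE[u\,|\,z_{J^c}]$. It is covariant for the subcode that defines $M^J$, it obeys \eqref{udecay}, and all its influences are below $\tau_0$. When the proposition is applied to this function and this subcode, $J_0$ must be empty. So the constant $M(t)$ has $d\le\gamma$. This reads $2M(t)^2(1-M^J(t'))\le\gamma^2$, which implies \eqref{boost}.

The rest of the section proves the proposition. Suppose that it fails. For each integer $\nu\ge1$ choose a code, a value of $s$ and a function $u$ that violate it with $\tau_0=1/\nu$. All objects below are sequences indexed by $\nu$, and we suppress this index. All limits in $\nu$ are taken along a fixed nonprincipal ultrafilter $\cU$.

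\vskip 0.2cm
\noindent{\it Step 1: Gaussian variables in the limit}.
We recall some standard facts \cite{Jan}. The adjoint of $\partial_i$ is $\partial_i^*=z_i-\partial_i$. For a tensor $T$ of order $k$, with Euclidean norm $|T|$, put
\begin{equation*}
A_T=\sum_{i_1,\dots,i_k}T_{i_1\dots i_k}\partial_{i_1}\cdots\partial_{i_k}.
\end{equation*}
The $k$th chaos consists of the polynomials $\zeta=A_T^*1$ with $T$ symmetric. For these $\|\zeta\|^2=k!|T|^2$, and we write $A_\zeta=A_T$, so that $\bE[\zeta F]=\bE[A_\zeta F]$. On the $p$th chaos the operator $\nabla^k$ has norm at most $p^{k/2}$. The number operator $N=\sum_i\partial_i^*\partial_i$ multiplies that chaos by $p$. By hypercontractivity, each $L^q$ norm with $q<\infty$ of a polynomial of bounded degree, or of its derivative tensors, is at most a constant times its $L^2$ norm. The constant does not depend on $n$.

Let $\cW_k$ be the space of $L^2$-bounded sequences in the $k$th chaos, modulo sequences whose norm tends to zero. This is a Hilbert space with inner product $\lim\bE[ff']$. Finite sums of elements of these spaces form an algebra $\cP$, with expectation $\lim\bE$. Multiplication is continuous in bounded degree.

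Put $H_1=\cW_1$. For $k\ge2$, let $H_k$ be the set of $\zeta\in\cW_k$ that are orthogonal to all products $ff'$ with $f\in\cW_q$, $f'\in\cW_{k-q}$ and $1\le q<k$. Choose an orthonormal basis of each $H_k$. Let $(\xi_j)$ be the union of these bases, and let $k_j$ be the degree of $\xi_j$. Write $D_j=\partial/\partial\xi_j$. A finitely supported multi-index $\beta$ has {\it weight} $\sum_jk_j\beta_j$, and $\mathrm{He}_\beta$ is the corresponding product of Hermite polynomials.

\begin{lemma}\label{lem:fock}
(i) The $\xi_j$ have the joint moments of independent standard Gaussians, and $A_{\xi_j}$ acts as $D_j$ on polynomials in $\xi$.
(ii) The elements $\mathrm{He}_\beta(\xi)/\sqrt{\beta!}$ of weight $k$ form an orthonormal basis of $\cW_k$.
(iii) In $\cP$ we have $\nabla\xi_i\cdot\nabla\xi_j=k_i1_{\{i=j\}}$.
\end{lemma}
\vskip 0.2cm
\noindent{\it Proof}. Let $\zeta\in H_k$ have tensor $T$. For $1\le q<k$, let $\|T\|_q$ be the operator norm of $T$ as a matrix with $q$ row indices. For symmetric tensors $U,U'$ of orders $q$ and $k-q$,
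\begin{equation*}
\bE\bigl[\zeta\,(A_U^*1)(A_{U'}^*1)\bigr]=k!\;T\cdot(U\otimes U').
\end{equation*}
Choose for each $\nu$ the unit tensors that maximize the right side. The definition of $H_k$ then gives
\begin{equation}\label{flat}
\lim\|T\|_q=0\qquad(1\le q<k).
\end{equation}
Let $f,f'\in\cP$. In the Leibniz formula for $A_\zeta(ff')$, a term that differentiates both factors is at most a constant times $\|T\|_q|\nabla^qf||\nabla^{k-q}f'|$. It vanishes in the limit, so $A_\zeta$ is a derivation of $\cP$.

Let $\zeta'\in H_{k'}$. If $k'<k$ then $A_\zeta\zeta'=0$, and if $k'=k$ then $A_\zeta\zeta'=\bE[\zeta\zeta']$. If $k'>k$, the tensor of $A_\zeta\zeta'$ is a multiple of the contraction of the tensor of $\zeta'$ with $T$. This vanishes by \eqref{flat} for $\zeta'$. Hence $A_{\xi_i}\xi_j=1_{\{i=j\}}$, and $A_{\xi_j}$ acts as $D_j$. The resulting identity $\bE[\xi_j\varphi(\xi)]=\bE[D_j\varphi(\xi)]$ determines all moments, and (i) follows.

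Polynomials in $\xi$ of weight at most $k$ are dense in $\cW_0\oplus\dots\oplus\cW_k$. This follows by induction on $k$. Indeed, $\cW_k$ is the closed span of $H_k$ and of the elements $(ff')^{(k)}$ with $f,f'$ as in the definition of $H_k$. Each of the latter differs from $ff'$ by terms of lower degree. By (i) the normalized Hermite products are orthonormal, which gives (ii).

For (iii), use $2\nabla f\cdot\nabla f'=fNf'+f'Nf-N(ff')$ and the fact that $\xi_i\xi_j-1_{\{i=j\}}$ lies in $\cW_{k_i+k_j}$. \hfill$\square$
\vskip 0.2cm

We now specify the basis of $H_1$. Let $\mu(T)$ be the largest norm of a slice of $T$ obtained by fixing one index. Call a bounded sequence of tensors {\it diffuse} if $\mu(T)\to0$. Tensor products of diffuse sequences are diffuse. By \eqref{flat}, the elements of $H_k$ have diffuse tensors when $k\ge2$. Any two sequences of coordinates $(z_{i_\nu})_\nu$ are equal or orthogonal in $H_1$. An element of $H_1$ orthogonal to all of them is diffuse, as one sees by choosing $i_\nu$ where its coefficient is largest. So we may assume that every $\xi_j$ is either a sequence of coordinates, which we call {\it local}, or diffuse.

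Call a sequence $F$ {\it regular} if $\|F^{(k)}\|\le Br^k$ for some $B$ and $r<1$ independent of $\nu$ and $k$. It defines an element $[F]$ of $\bigoplus_k\cW_k$. By Lemma \ref{lem:fock}, we may regard $[F]$ as a function of countably many independent standard Gaussians $\xi_j$. Since the tails of the chaos expansion are uniformly small,
\begin{equation}\label{sob}
\lim\bigl(\|F\|^2+\|\nabla F\|^2\bigr)=\|(1+N)^{1/2}[F]\|^2,
\end{equation}
where $N$ multiplies $\mathrm{He}_\beta$ by its weight. Moreover $A_{\xi_j}F$ is regular, and $[A_{\xi_j}F]=D_j[F]$.

Put $G=[u]$. From now on we keep only the countably many $\xi_j$ on which $G$ depends. If $\xi_j=z_i$ is local, then
\begin{equation}\label{posinf}
\lim\Inf_i(u)=\|D_jG\|^2>0.
\end{equation}

\vskip 0.2cm
\noindent{\it Step 2: Diffuse derivatives preserve covariance}.
Put $\varepsilon_j=c_i$ if $\xi_j=z_i$ is local, and $\varepsilon_j=1$ if $\xi_j$ is diffuse. Let $\varepsilon_\beta=c_0\prod_j\varepsilon_j^{\beta_j}$.

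\begin{lemma}\label{lem:cov}
For every $\beta$ there is a regular sequence $F$ such that $[F]=D^\beta G$, and $F(z')=\varepsilon_\beta F(z)$ for all $z$ and all $c\in\code$.
\end{lemma}
\vskip 0.2cm
\noindent{\it Proof}. Apply the local derivatives in $\beta$ to $u$. The result is a regular sequence $F_0$ with $F_0(z')=\varepsilon_\beta F_0(z)$. If no derivative remains, take $F=F_0$. Otherwise the remaining derivatives form an operator $A_T$, with $T$ diffuse of some order $k$. Put
\begin{equation*}
B_i=1+s^{-1/2}\partial_i^*=s^{-1/2}(z_i+\sqrt s-\partial_i).
\end{equation*}
By \eqref{gauge}, the substitution $z\mapsto z'$ multiplies both $B_i$ and $\partial_i$ by $c_i$. Therefore
\begin{equation*}
F=\sum_{i_1,\dots,i_k}T_{i_1\dots i_k}B_{i_1}\cdots B_{i_k}\partial_{i_1}\cdots\partial_{i_k}F_0
\end{equation*}
satisfies $F(z')=\varepsilon_\beta F(z)$.

Expand the product of the $B_i$. Then $F-A_TF_0$ is a sum of $2^k-1$ terms. Up to a permutation of the indices of $T$, each has the form
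\begin{gather*}
s^{-q/2}\sum_{i_1,\dots,i_q}\partial^*_{i_1}\cdots\partial^*_{i_q}V_{i_1\dots i_q},\qquad 1\le q\le k,\\
V_{i_1\dots i_q}=\sum_{i_{q+1},\dots,i_k}T_{i_1\dots i_k}\partial_{i_1}\cdots\partial_{i_k}F_0.
\end{gather*}
By Cauchy--Schwarz, $|V|\le\mu(T)|\nabla^kF_0|$. The contribution of $F_0^{(p)}$ to such a term lies in the chaos of order $p-k+q$. Its norm is at most $a^{-q/2}\mu(T)p^k\|F_0^{(p)}\|$. Hence $F$ is regular and $[F]=[A_TF_0]=D^\beta G$. \hfill$\square$

\vskip 0.2cm
\noindent{\it Step 3: The two replicas in the limit}.
Write $\xi_j=\xi_j(z)$ and $\xi_j'=\xi_j(z')$. For diffuse $j$ put
\begin{equation*}
w_j=\nabla\xi_j(z)-c\,\nabla\xi_j(z').
\end{equation*}
The countably many variables $c_0$, $\varepsilon_j$, $\xi_j$, $\xi_j'$ and $w_i\cdot w_j$ have bounded moments of every order. So their joint law and their joint moments converge along $\cU$. We use the same symbols for the limiting variables. Each of $\xi$ and $\xi'$ is a sequence of independent standard Gaussians.

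For a finitely supported vector $v$ indexed by the diffuse $j$, define
\begin{equation*}
Q(v)=\sum_{i,j}v_iv_j\,w_i\cdot w_j,\qquad|v|_*^2=\sum_jk_jv_j^2.
\end{equation*}
Lemma \ref{lem:fock}(iii) gives $0\le Q(v)\le4|v|_*^2$ for all such $v$, almost surely. Thus $Q$ extends continuously to the Hilbert space $\mathfrak h$ with norm $|\cdot|_*$, and $\ker Q$ is a random closed subspace of $\mathfrak h$. Apply Lemma \ref{lem:two} to $\sum_jv_j\xi_j$, pass to the limit, and extend by continuity. For every deterministic $v\in\mathfrak h$ we obtain
\begin{equation}\label{limtwo}
\bE\bigl[(v\cdot\xi-v\cdot\xi')^2\bigr]\le\bE\,Q(v).
\end{equation}

Let $\bD\Phi$ be the vector of the derivatives $D_j\Phi$ with $j$ diffuse. Note that $\bE|\bD\Phi|_*^2\le\|N^{1/2}\Phi\|^2$. We claim that almost surely, for all $\beta$,
\begin{gather}
D^\beta G(\xi')=\varepsilon_\beta D^\beta G(\xi),\label{R1}\\
\bD D^\beta G(\xi)\in\ker Q.\label{R2}
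\end{gather}

Let $\Phi=D^\beta G$, and let $F$ be given by Lemma \ref{lem:cov}. For $\lambda>0$ choose a finite part $\varphi$ of the Hermite expansion of $\Phi$ with $\|(1+N)^{1/2}(\Phi-\varphi)\|\le\lambda$. By \eqref{sob}, both $F-\varphi(\xi)$ and its gradient have limiting norm at most $\lambda$. This holds whether they are evaluated at $z$ or at $z'$. Hence $\|\varphi(\xi')-\varepsilon_\beta\varphi(\xi)\|\le2\lambda$. Letting $\lambda\to0$ proves \eqref{R1} for every $\beta$.

Differentiating the identity of Lemma \ref{lem:cov} gives $c\,\nabla F(z')=\varepsilon_\beta\nabla F(z)$. So the vector
\begin{equation*}
\sum_jD_j\varphi(\xi')\,c\,\nabla\xi_j(z')-\varepsilon_\beta\sum_jD_j\varphi(\xi)\,\nabla\xi_j(z)
\end{equation*}
has limiting $L^2$ norm at most $2\lambda$. For local $j$ we have $\varepsilon_jc\,\nabla\xi_j(z')=\nabla\xi_j(z)$. The vector therefore equals
\begin{equation}\label{split}
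\sum_jr_j\,c\,\nabla\xi_j(z')-\varepsilon_\beta\sum_{j\ \mathrm{diffuse}}D_j\varphi(\xi)\,w_j,
\end{equation}
where $r_j=D_j\varphi(\xi')-\varepsilon_\beta\varepsilon_jD_j\varphi(\xi)$.

By Lemma \ref{lem:fock}(iii), the first sum in \eqref{split} has limiting squared norm $\bE\sum_jk_jr_j^2$. By \eqref{R1}, the limiting $r_j$ do not change if $\varphi$ is replaced by $\varphi-\Phi$. So this squared norm is at most $4\lambda^2$. It follows that $\bE\,Q(\bD\varphi(\xi))\le16\lambda^2$. Letting $\lambda\to0$ proves \eqref{R2}.

\vskip 0.2cm
\noindent{\it Step 4: The diffuse variables are known}.
We use the following consequence of Mehler's formula. Let $\Psi$ be a function of independent standard Gaussians, with values in a Hilbert space, whose chaos components decay geometrically. Let $S$ be a finite set of variables. Then, for almost every value of the other variables, $\Psi$ is a square integrable, real analytic function of those in $S$. This applies to $G$ and to its derivatives, since the ordinary degree of $\mathrm{He}_\beta$ is at most its weight.

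Take $\Psi=\bD D^\beta G$, with values in $\mathfrak h$. By \eqref{R2}, $\Psi$ and all its derivatives at the point $\xi$ lie in $\ker Q$. Fix the outcome, and with it $Q$ and $\xi_{S^c}$. By analyticity, $\Psi(\,\cdot\,,\xi_{S^c})$ takes all its values in $\ker Q$. Its Gaussian average $\bE[\Psi\,|\,\xi_{S^c}]$ then lies in $\ker Q$ too. As $S$ increases to the set of all variables, this average tends in $L^2$ to the deterministic vector
\begin{equation*}
v_\beta=\bE[\bD D^\beta G].
\end{equation*}
Hence $Q(v_\beta)=0$ almost surely, and \eqref{limtwo} gives $v_\beta\cdot\xi=v_\beta\cdot\xi'$.

Let $V$ be the closed span in $\ell^2$ of the vectors $v_\beta$. Choose an orthonormal basis of $V$, and let $y$ and $y'$ be the coordinates in this basis of the diffuse parts of $\xi$ and $\xi'$. We have shown that
\begin{equation}\label{known}
y=y'\quad\text{almost surely.}
\end{equation}
If $v\in\ell^2$ is orthogonal to $V$, then $v\cdot\bD G$ has Hermite coefficients $v\cdot v_\beta/\sqrt{\beta!}=0$. So $G$ is constant in all such directions. We may therefore write $G=G(x,y)$, where $x$ collects the local variables. This orthogonal change of variables preserves the geometric decay in the ordinary degree.

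\vskip 0.2cm
\noindent{\it Step 5: Averaging them out}.
A derivative in $y$ is an $L^2$ limit of linear combinations of diffuse derivatives. So \eqref{R1} and \eqref{known} show that, almost surely, the function
\begin{equation*}
G(x',\,\cdot\,)-c_0G(x,\,\cdot\,)
\end{equation*}
vanishes at $y$ together with all its derivatives. Both $(x,y)$ and $(x',y)$ are standard Gaussian sequences. For a finite set $S$ of $y$-variables, both terms are therefore almost surely analytic in $y_S$. Their difference vanishes for all values of $y_S$. Integrating over these values gives
\begin{equation*}
G_S(x',y_{S^c})=c_0G_S(x,y_{S^c}),\qquad G_S=\bE[G\,|\,x,y_{S^c}].
\end{equation*}
As $S$ increases, $G_S$ tends in $L^2$ to $\bar G=\bE[G\,|\,x]$. Hence $\bar G(x')=c_0\bar G(x)$.

Choose finitely many local variables such that the conditional expectation $G_0$ of $G$ given them satisfies $\|G_0-\bar G\|\le\gamma/3$. Let $J_0$ be the corresponding set of coordinates. By \eqref{posinf}, for $\cU$-almost all $\nu$ these coordinates have influence at least $1/\nu$. The sequence $\bar u=\bE[u\,|\,z_{J_0}]$ is the part of the Hermite expansion of $u$ that involves only these coordinates. It is regular, and $[\bar u]=G_0$. Approximating it by polynomials, we get
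\begin{equation*}
\lim d(\bar u)=\|G_0(x')-c_0G_0(x)\|\le2\gamma/3.
\end{equation*}
This contradicts the choice of the counterexamples. Proposition \ref{prop} and Theorem \ref{thm:main} are proved. \hfill$\square$

\section{Sharp Thresholds and Exactness of the Subcode Bound}\label{sec:app}

Consider a sequence of codes with targets. We say that it has a {\it sharp threshold} if $\int_a^bM(1-M)\,dt\to0$ for all $0<a<b$. Since $M$ is monotone, this means that for each $\eta>0$ the interval of $t\in[a,b]$ with $\eta<M(t)<1-\eta$ has vanishing length. Put $C^*(t)=\max_jC_t(j)$.

\begin{theorem}[Criterion for a Sharp Threshold]\label{thm:sharp}
A sequence of codes with targets has a sharp threshold if and only if $\int_a^bC^*(t)\,dt\to0$ for all $0<a<b$.
\end{theorem}
\vskip 0.2cm

This follows at once from the next lemma, whose uniformity will be needed again.

\begin{lemma}\label{lem:sharp}
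For $0<a<b$ and $\eta>0$ there is $K$ such that every code satisfies
\begin{align*}
\int_a^bM(1-M)\,dt&\le\eta+K\int_{a/2}^bC^*\,dt,\\
\int_a^bC^*\,dt&\le\eta+K\int_a^bM(1-M)\,dt.
\end{align*}
\end{lemma}
\vskip 0.2cm
\noindent{\it Proof}. Apply Theorem \ref{thm:main} on $[a/2,b]$, with $\delta\le a/2$ and tolerance $\eta'$. If $C^*(t-\delta)<\tau$ then $J$ is empty, and the left side of \eqref{junta} is the variance $M(t)(1-M(t))$. In all cases, therefore,
\begin{equation*}
M(t)(1-M(t))\le M(t)-M(t-\delta)+\eta'+\frac{C^*(t-\delta)}\tau.
\end{equation*}
Integrate over $[a,b]$ and choose $\delta+(b-a)\eta'\le\eta$. This gives the first inequality.

For the second, we may assume $\eta<1$. By \eqref{sumrule}, the integral of $C^*$ over the set where $M\le\eta/2$ or $M\ge1-\eta/2$ is at most $\eta$. Elsewhere $C^*\le1\le4M(1-M)/\eta$. \hfill$\square$
\vskip 0.2cm

As an example, place bits on the $k$-cells of the torus $(\mathbb{Z}/L\mathbb{Z})^d$, where $1\le k<d$, and checks on the $(k-1)$-cells. This is an LDPC code. Take as target the parity of the bits on a nontrivial cocycle. Estimating it is the problem of optimally decoding one logical bit of the toric code \cite{DKLP}, here with Gaussian noise. Translations preserve the code and the homology class of each word. So each value $C_t(j)$ occurs at least $L^d$ times in \eqref{sumrule}, and $\int C^*dt\le L^{-d}$. We obtain the following result, which to our knowledge is new in every dimension.

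\begin{corollary}\label{cor:toric}
Under optimal decoding with Gaussian noise, each logical bit of the toric code has a sharp threshold as $L\to\infty$.
\end{corollary}
\vskip 0.2cm

For $k=d-1$ this is the Ising model with Gaussian couplings on the Nishimori line. There $m=\tanh(\Delta F/2)$, where $\Delta F$ is the free energy cost of twisting the boundary condition in one direction, those in the other directions being summed over. Thus, outside a window of vanishing width in any compact range of $t$, the cost $\Delta F$ is with high probability either close to zero or very large. There is no intermediate phase in which it remains of order one.

We turn to the conditional entropy. Now let $\code$ have length $n$, with all bits sent. Let $H(t)$ be the entropy of the codeword $X$ given the output $Y$, and let $I(t)$ be the capacity of the channel, both in nats. For $S\subset\{1,\dots,n\}$, let $\code_S$ be the subcode of words that equal $+1$ outside $S$. Revealing the bits outside $S$ shows that $H(t)$ is at least
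\begin{equation*}
H_*(t)=\max_S\bigl(\ln|\code_S|-|S|\,I(t)\bigr).
\end{equation*}
This bound depends on the code only through its weight hierarchy \cite{Wei}. With the correlation used in \cite{KM}, define
\begin{equation*}
\Delta(t)=\frac1n\sum_i\max_{j\ne i}\bE_t\bigl|\langle\sigma_i\sigma_j\rangle-\langle\sigma_i\rangle\langle\sigma_j\rangle\bigr|.
\end{equation*}
We say that {\it pair correlations vanish} along a sequence of codes if $\int_a^b\Delta(t)\,dt\to0$ for all $0<a<b$.

\begin{theorem}[Exactness of the Subcode Bound]\label{thm:entropy}
A sequence of linear codes satisfies $H(t)=H_*(t)+o(n)$ for every $t>0$ if and only if its pair correlations vanish.
\end{theorem}
\vskip 0.2cm
\noindent{\it Proof}. Let $m_i$, $M_i$ and $C_i^*$ be the earlier quantities when bit $i$ is the target and the other bits are sent. With $\theta=\tanh l_i$, which is independent of $m_i$,
\begin{equation}\label{ext}
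\langle\sigma_i\rangle=\frac{\theta+m_i}{1+\theta m_i}.
\end{equation}
Differentiate in $l_j$. The covariance of bits $i$ and $j$ is then the extrinsic covariance times a factor between $e^{-2|l_i|}$ and $e^{2|l_i|}$. So pair correlations vanish if and only if $\sum_i\int_a^bC_i^*dt=o(n)$ for all $0<a<b$. By Lemma \ref{lem:sharp} this is equivalent to
\begin{equation}\label{steps}
\sum_i\int_a^bM_i(1-M_i)\,dt=o(n)\quad\text{for all }0<a<b.
\end{equation}

Let $e_i(t)=\bE_t[1-\langle\sigma_i\rangle^2]$ and $e(t)=\bE_t[1-\theta^2]$. These are the coded and uncoded mean square errors, and both are nonincreasing. The equality case of \eqref{pyth} gives $e-e_i=\bE_t[(\langle\sigma_i\rangle-\theta)^2]$. With \eqref{ext} this yields the first two bounds in
\begin{equation}\label{compare}
\frac{e^2}4M_i\le e-e_i\le4M_i,\qquad\frac e4(1-M_i)\le e_i\le1-M_i.
\end{equation}
The third follows from \eqref{ext}, and the fourth from the optimality of $\langle\sigma_i\rangle$. By \cite{GSV}, $H'=-\frac12\sum_ie_i$ and $I'=e/2$.

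Mark the quantities of the subcode $\code_S$ with a superscript $S$. For $i\in S$ we have $M_i^S\ge M_i$ and $e_i^S\le e_i$. Put
\begin{align*}
\alpha_S(t)&=H(t)-H^S(t)=H(X_{S^c}|Y)\\
&=\frac12\int_t^\infty\Bigl(\sum_{i\notin S}e_i+\sum_{i\in S}(e_i-e_i^S)\Bigr),\\
\omega_S(t)&=H^S(t)-\ln|\code_S|+|S|\,I(t)=\frac12\int_0^t\sum_{i\in S}(e-e_i^S).
\end{align*}
Both are nonnegative, and $H-H_*=\min_S(\alpha_S+\omega_S)$.

Suppose first that $H-H_*=o(n)$ at every $t$. Fix $0<\delta<t$, and take the minimizing $S$ at $t$. By \eqref{compare} and monotonicity,
\begin{equation*}
\sum_{i\notin S}(1-M_i(t+\delta))=o(n),\qquad\sum_{i\in S}M_i(t-\delta)=o(n).
\end{equation*}
Now $M_i(t)(1-M_i(t))$ is at most
\begin{equation*}
M_i(t-\delta)(1-M_i(t+\delta))+M_i(t+\delta)-M_i(t-\delta).
\end{equation*}
Sum over $i$ and integrate over $[a,b]$, with $\delta<a$. By dominated convergence the result is at most $2\delta n+o(n)$. Letting $\delta\to0$ gives \eqref{steps}.

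Conversely, assume \eqref{steps}, and suppose that $(H-H_*)/n$ stays away from zero at some point along a subsequence. These functions are uniformly Lipschitz, so the same holds on an interval. Pass to a further subsequence along which $\sum_iM_i(1-M_i)=o(n)$ almost everywhere, and $\frac1n\sum_iM_i$ converges pointwise to a nondecreasing function $\bar M$. Choose $t$ in the interval at which the first property holds and $\bar M$ is continuous.

Let $S=\{i:M_i(t)<1/2\}$. Then $\sum_{i\in S}M_i(t)$ and $\sum_{i\notin S}(1-M_i(t))$ are both $o(n)$. By Fano's inequality, $\alpha_S(t)\le\sum_{i\notin S}H(X_i|Y)=o(n)$. Fix $t'>t$. The integral formula for $\alpha_S$ gives $\int_t^{t'}\sum_{i\in S}(e_i-e_i^S)=o(n)$. Hence by \eqref{compare},
\begin{align*}
\frac{e(t')^2}4\sum_{i\in S}M_i^S(t)&\le\frac1{t'-t}\int_t^{t'}\sum_{i\in S}(e-e_i^S)\\
&\le4\sum_{i\in S}M_i(t')+o(n)\\
&\le4n\bigl(\bar M(t')-\bar M(t)\bigr)+o(n).
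\end{align*}
Letting $t'$ decrease to $t$ shows that $\sum_{i\in S}M_i^S(t)=o(n)$. Finally $\omega_S(t)\le2t\sum_{i\in S}M_i^S(t)=o(n)$. So $H(t)-H_*(t)=o(n)$, a contradiction. \hfill$\square$
\vskip 0.2cm

Let the rates of the codes tend to $R\in(0,1)$, and define $t_R$ by $I(t_R)=R\ln2$. The codes {\it achieve capacity} if the average bit error probability of the MAP decoder tends to zero for all $t>t_R$.

\begin{corollary}\label{cor:cap}
A sequence of linear codes achieves capacity if and only if its pair correlations vanish and
\begin{equation}\label{balanced}
\max_S\bigl(\log_2|\code_S|-R|S|\bigr)=o(n).
\end{equation}
\end{corollary}
\vskip 0.2cm
\noindent{\it Proof}. Achieving capacity is equivalent to $H(t_R)=o(n)$. This follows from $H'=-\frac12\sum_ie_i$ in one direction, and from Fano's inequality and the Lipschitz bound on $H/n$ in the other. Condition \eqref{balanced} says that $H_*(t_R)=o(n)$. So Theorem \ref{thm:entropy} gives sufficiency.

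Conversely, let $H(t_R)=o(n)$. Then $0\le H_*\le H=o(n)$ for $t\ge t_R$, which gives \eqref{balanced}. For $t<t_R$, the bound $-H'\le nI'$ gives
\begin{equation*}
H(t)\le n(I(t_R)-I(t))+o(n)\le H_*(t)+o(n).
\end{equation*}
By Theorem \ref{thm:entropy}, pair correlations vanish. \hfill$\square$

\section{Discussion}

Theorem \ref{thm:main} is compatible with the obstacle described in \cite{KM}. Between the belief propagation and MAP thresholds, the soft bit is sensitive to cutting the Tanner graph at a large distance. It is nevertheless insensitive to the noise outside a bounded set. The second property is the one that holds for all codes and almost all noise levels. We have not determined the range in which a given LDPC family has {\it exponential} decay.

The proof is by compactness and gives no explicit value of $\tau$. It therefore gives no rate for the width of the threshold window, and it does not show that the threshold in Corollary \ref{cor:toric} converges as $L\to\infty$. Explicit bounds might allow one to deduce exponential decay throughout the decodable phase.

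The binary structure is essential. Take a rotated cubic lattice in $\mathbb{R}^n$ with Gaussian noise, and let the target be the parity of one lattice coordinate. The soft bit is a nonconstant periodic function of one linear form in the noise. All coefficients of this form can equal $n^{-1/2}$, so locality fails. Lemma \ref{lem:two} excludes such behavior for binary codes, because a codeword is its own inverse and its action exchanges the two replicas.

That lemma is also where the Gaussian channel is used in an essential way. On the binary symmetric channel the measure \eqref{joint} lives on the discrete cube, and the convexity of $\ln Z$ no longer gives a Poincar\'e inequality. We do not know whether Theorem \ref{thm:main} holds for that channel.

\end{document}
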